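\documentclass{amsproc}
\usepackage{amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm U}
\newcommand{\X}{\mathsf X}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\bfE}{\boldsymbol E}
\newcommand{\bfF}{\boldsymbol F}
\newcommand{\bfJ}{\boldsymbol J}
\newcommand{\Treg}{T^{\mathrm{reg}}}
\newcommand{\Pl}{\mathrm{Pl}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Weber--Schafheitlin formula in arbitrary rank]{The Weber--Schafheitlin formula for Bessel distributions on $\GL_n(\BC)$ and the transfer to the torus}
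\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Qi's Weber--Schafheitlin formula over the complex numbers from $\GL_2$ to $\GL_n$. The transform of the Bessel distribution of any principal series is an explicit sum of $n!$ products of a holomorphic and an antiholomorphic Heckman--Opdam series. The formula holds on the regular set for all exponents $\rho$ to the right of the first poles, and on the whole group for $\Re\rho<1+1/n$, a bound which is optimal. At $\rho=0$ it gives a $\GL_n(\BC)$ version of the Archimedean identity in Venkatesh's work on Beyond Endoscopy.
\end{abstract}

\maketitle

\section{Introduction}

Among the discontinuous integrals of Weber and Schafheitlin is the Fourier transform of $J_\nu(x)x^{\rho-1}$, a Gauss hypergeometric function which becomes elementary at $\rho=0$ (see \cite[13.4, 13.42]{Watson}). Qi \cite{Qi} found its complex analogue. For $d\in\BZ$ put
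\[
\bfJ_{\nu,d}(z)=\frac{J_{-\nu-d}(4\pi z)J_{-\nu+d}(4\pi\bar z)-J_{\nu+d}(4\pi z)J_{\nu-d}(4\pi\bar z)}{\sin(\pi\nu)},
\]
and let $F_{\rho,\lambda}(z)={}_2F_1\big(\frac{\rho+\lambda}2,\frac{1+\rho+\lambda}2;1+\lambda;z\big)$ and $e(x)=e^{2\pi ix}$. His Theorem 1.1 is
\begin{multline}\label{eq:Qi}
\int_0^{2\pi}\!\!\int_0^\infty \bfJ_{\nu,d}(xe^{i\phi})\,e(-2xy\cos(\phi+\theta))\,x^{2\rho-1}dx\,d\phi\\
=\sum_{\pm}\frac{C^\rho_{\pm\nu,\pm d}}{y^{2\rho\pm2\nu}e^{\pm2id\theta}}
F_{\rho,\pm(\nu+d)}\Big(\frac4{y^2e^{2i\theta}}\Big)F_{\rho,\pm(\nu-d)}\Big(\frac{4e^{2i\theta}}{y^2}\Big),
\end{multline}
where $C^\rho_{\nu,d}$ is a quotient of gamma functions. It holds for $|\Re\nu|<\Re\rho<\frac12$, and for $|\Re\nu|<\Re\rho<1$ when $y>2$. The limit $\rho\to0$ supplies the local identity at complex places in Venkatesh's Beyond Endoscopy \cite{Ven}.

In this article we prove a formula for $\GL_n(\BC)$ whose case $n=2$ is \eqref{eq:Qi}, and we determine its range of validity.

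\subsection{Analysis in one variable}

The appendix of \cite{Qi} allows arbitrary central and twisting characters. Neretin \cite{Ner} later evaluated Mellin convolutions of hypergeometric functions of the complex field as quadratic expressions in series ${}_pF_{q}$. This places \eqref{eq:Qi} in a general theory of integrals in one variable. Hankel transforms of $\bfJ_{\nu,d}$ are computed in \cite{Qi2}, and the closely related two-particle complex Calogero--Sutherland model is studied in \cite{BSS}. Sakellaridis \cite{Sak} constructed, for groups of semisimple rank one, the local transfers underlying the theses of Rudnick and Venkatesh, and explained them by Rankin--Selberg theory.

For $n\geqslant3$ the Bessel function attached to the long Weyl element of $\GL_n$ depends on $n-1$ variables modulo the centre, and these results do not apply to it. We replace the Fourier integral by an integral of dimension $n(n-1)/2$ over the mirabolic subgroup. It is a local Rankin--Selberg integral, of the kind found on the spectral side of the Jacquet--Zagier formula \cite{JZ}. We know of no earlier evaluation of it by hypergeometric functions for $n\geqslant3$.

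\subsection{Main theorems}

Let $\X=\{\alpha=(\alpha',\alpha'')\in\BC^2:\alpha'-\alpha''\in\BZ\}$, a disjoint union of complex lines with coordinate $\alpha'$. We identify $s\in\BC$ with $(s,s)\in\X$, and write
\[
[z]^\alpha=z^{\alpha'}\bar z^{\alpha''},\qquad [z]=|z|^2,\qquad \Re\alpha=\tfrac12\Re(\alpha'+\alpha'').
\]
Let $\psi(z)=e(z+\bar z)$, and let $dz$ be twice the Lebesgue measure. Set
\[
\gamma(\alpha)=i^{\alpha'-\alpha''}(2\pi)^{1-\alpha'-\alpha''}\,\Gamma(\alpha')/\Gamma(1-\alpha'').
\]

Let $G=G_n=\GL_n(\BC)$, with measure $[\det g]^{-n}\prod dg_{ij}$, and let $r=n-1$. We embed $G_r$ in the upper left corner of $G$. Let $N=N_n$ be the upper unipotent subgroup, with measure $\prod du_{ij}$ and character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $\overline B$ be the lower triangular subgroup, with the left Haar measure for which $dg=db\,du$ when $g=bu$. Put $\varpi_i=\frac{n+1}2-i$.

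\subsubsection*{Bessel distributions}
For $\mu\in\X^n$ let $\pi_\mu$ be the space of smooth $\phi$ on $G$ with $\phi(bg)=\chi_\mu(b)\phi(g)$ for $b\in\overline B$, where $\chi_\mu(b)=\prod[b_{ii}]^{\mu_i-\varpi_i}$. If $f$ lies in the Schwartz space $\mathscr S(G)$, then $\pi_\mu(f)$ has kernel
\[
K_f(g,g')=\int_{\overline B}f(g^{-1}bg')\chi_\mu(b)\,db\ \in\ \pi_\mu\widehat\otimes\pi_{-\mu}.
\]
The Bessel distribution is
\[
\CJ_\mu(f)=\iint_{N\times N}K_f(u,u')\psi(u^{-1}u')\,du\,du',
\]
both integrals being Jacquet integrals (see \S\ref{sec:Bessel}). Write $f^a(g)=f(a^{-1}ga)$. For $\rho\in\X$ we study
\begin{equation}\label{eq:I}
\CI^\rho_\mu(f)=\int_{N_r\backslash G_r}\CJ_\mu(f^a)\,[\det a]^{\rho-1}da
\end{equation}
in the domain
\[
\CD=\big\{(\mu,\rho)\in\X^{n+1}:\Re\rho>\max\nolimits_{i,j}\Re(\mu_i-\mu_j)\big\}.
\]

\subsubsection*{General Weber--Schafheitlin formula}
Let $T=(\BC^\times)^n$, $\det z=\prod z_i$ and $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Let $\Treg=\{\Delta\neq0\}$ and $T^+=\{|z_1|>\dots>|z_n|\}$. Call $\lambda\in\BC^n$ \emph{generic} if $\lambda_i-\lambda_j\notin\BZ$ for $i\ne j$. Call $\mu\in\X^n$ generic if $\mu'$ is.

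The Harish-Chandra series $H_\lambda(k;z)$ is the power series in the ratios $z_{i+1}/z_i$, with constant term $1$, for which $z^{\lambda-k\varpi}H_\lambda(k;z)$ is an eigenfunction of
\[
\sum_i\theta_i^2+k\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(\theta_i-\theta_j),\qquad\theta_i=z_i\frac\partial{\partial z_i}.
\]
This determines it for almost all $\lambda$. It extends holomorphically to all $k\in\BC$, generic $\lambda$ and $z\in T^+$. Define
\[
M^\rho_\mu(z)=\prod_i[z_i]^{\mu_i+r/2-(n-i)\rho},\qquad
C^\rho_\mu=\prod_{i<j}\frac{\gamma(\rho+\mu_j-\mu_i)}{\gamma(1+\mu_j-\mu_i)}.
\]
For $g\in G$ let $z(g)$ be its list of eigenvalues. Let $\delta(g)$ be the determinant of the matrix with rows $e_ng^{n-1},\dots,e_ng,e_n$, where $e_n=(0,\dots,0,1)$. Put $G^\circ=\{g:\delta(g)\Delta(z(g))\neq0\}$.

\begin{thm}\label{thm:main}
Let $n\geqslant2$ and $(\mu,\rho)\in\CD$.

{\rm(1)} The integral \eqref{eq:I} converges absolutely. There is a symmetric real analytic function $\bfF^\rho_\mu$ on $\Treg$, holomorphic in $(\mu,\rho)$, such that
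\begin{equation}\label{eq:main}
\int_{N_r\backslash G_r}\CJ_\mu(f^a)[\det a]^{\rho-1}da=\int_Gf(g)\,[\delta(g)]^{\rho-1}\bfF^\rho_\mu(z(g))\,dg
\end{equation}
for all $f\in C_c^\infty(G^\circ)$. For $z\in T^+$ and generic $\mu$,
\begin{equation}\label{eq:F}
\bfF^\rho_\mu(z)=\sum_{w\in\mathfrak S_n}C^\rho_{w\mu}\,M^\rho_{w\mu}(z)\,H_{w\mu'}(\rho';z)\,H_{w\mu''}(\rho'';\bar z).
\end{equation}
For other $\mu$ one takes the limit.

{\rm(2)} If $\Re\rho<1+1/n$, then $[\delta(g)]^{\rho-1}\bfF^\rho_\mu(z(g))$ is locally integrable on $G$, and \eqref{eq:main} holds for all $f\in C_c^\infty(G)$.

{\rm(3)} The bound in {\rm(2)} is optimal: for $\rho=1+1/n$ and $\mu=-\varpi/n$ we have $\bfF^\rho_\mu=0$ but $\CI^\rho_\mu\neq0$.
\end{thm}

The inequality defining $\CD$ cannot be weakened in general, since $C^\rho_\mu$ has poles at $\rho=\mu_i-\mu_j$ for $i<j$.

\begin{rem}\rm
Let $n=2$ and $\mu_2=-\mu_1=\frac12(\nu+d,\nu-d)$. On the open Bruhat cell $\CJ_\mu$ is a function (see \cite{CQ}). In our normalization its value at $\big(\begin{smallmatrix}0&-t\\1/t&0\end{smallmatrix}\big)$ is $2\pi^2[t]\bfJ_{\nu,d}(t)$. So at $g\in\mathrm{SL}_2(\BC)$, with lower left entry $\delta(g)\ne0$, the integral \eqref{eq:I} is
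\[
2\pi^2[\delta(g)]^{\rho-1}\int_\BC\bfJ_{\nu,d}(t)\,\psi(t\operatorname{tr}g)\,[t]^{\rho-1}dt .
\]
On the other side, $C^\rho_\mu=4\pi^2C^\rho_{\nu,d}$. With $\lambda=\lambda_2-\lambda_1$ and $q=z_2/z_1$, the series $H$ is
\[
{}_2F_1(k,k+\lambda;1+\lambda;q)=(1+q)^{-k-\lambda}F_{k,\lambda}\big(4q/(1+q)^2\big).
\]
Thus Theorem \ref{thm:main} gives \eqref{eq:Qi} with $ye^{i\theta}=\operatorname{tr}g$. As an identity of distributions it holds for $|\Re\nu|<\Re\rho<\frac32$, and for all $\Re\rho>|\Re\nu|$ away from $ye^{i\theta}=\pm2$.
\end{rem}

At $\rho=1$, formula \eqref{eq:F} reduces to the Gelfand--Naimark character of $\pi_\mu$, as the Kirillov inner product formula predicts.

The final step of the proof follows the plan of \cite{Qi}: a solution of a system of differential equations is identified by its asymptotics. The main new step is Proposition \ref{prop:Euler}, which turns \eqref{eq:I} into an absolutely convergent Euler integral. That integral is a complex-field form of the recursive integrals for Jack polynomials in \cite{AMOS,OO}. A different absolutely convergent expression for Rankin--Selberg integrals of principal series, also proved by induction on $n$, is given in \cite{LLSS}. The link between conjugation-equivariant eigenfunctions and the Sutherland system is due to Etingof and Kirillov \cite{Et,EK}; see \cite{BG} for the mirabolic $\mathscr D$-modules involved.

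\subsubsection*{Special Weber--Schafheitlin formula}
Put $[z]^\mu=\prod[z_i]^{\mu_i}$ and
\[
\Pl(\mu)=\prod_{i<j}\frac{(\mu_i'-\mu_j')(\mu_j''-\mu_i'')}{4\pi^2}.
\]
On unitary $\mu$ this is the Plancherel density of $G$, up to a constant.

\begin{thm}\label{thm:special}
For $z\in\Treg$, the function $\bfF^\rho_\mu(z)$ continues meromorphically to $\X^{n+1}$. Its poles are at most simple and lie on the polar hyperplanes of the functions $\gamma(\rho+\mu_i-\mu_j)$, $i\neq j$. For generic $\mu$,
\begin{equation}\label{eq:special}
\Pl(\mu)\,\bfF^0_\mu(z)=[\det z]^{r/2}\sum_{w\in\mathfrak S_n}[z]^{w\mu}.
\end{equation}
\end{thm}

This extends \cite[Theorem 1.3]{Qi}. We regularize by analytic continuation, where Qi subtracts the leading terms of the Bessel function.

\subsection{Application to Beyond Endoscopy}

Proposition 7 of \cite{Ven}, proved over $\BC$ in \cite[Theorem 1.5]{Qi}, says that the Fourier transform of a wave packet of Bessel functions is the corresponding wave packet of characters of a torus. Here is its analogue in every rank and for all $\RU(n)$-types. Let $\widehat T=\{\mu\in\X^n:\Re\mu_i=0\text{ for all }i\}\cong(\BZ\times\BR)^n$, with a Haar measure $d\mu$.

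\begin{thm}\label{thm:Ven}
Let $h$ be a symmetric measurable function on $\widehat T$ such that $(1+|\mu'|)^Bh(\mu)$ is integrable for every $B$. Define
\[
\varphi(f)=\int_{\widehat T}h(\mu)\CJ_\mu(f)\Pl(\mu)\,d\mu,\qquad\widehat h(z)=\int_{\widehat T}h(\mu)[z]^\mu d\mu .
\]
Then for all $f\in C_c^\infty(G^\circ)$,
\[
\lim_{\rho\to0^+}\int_{N_r\backslash G_r}\varphi(f^a)[\det a]^{\rho-1}da=n!\int_Gf(g)\frac{[\det g]^{r/2}}{[\delta(g)]}\,\widehat h(z(g))\,dg .
\]
\end{thm}

The function $h$ need not be holomorphic; in exchange, the integral at $\rho=0$ is taken as an Abel limit. Our results are local and concern complex places only. They are identities of distributions, and we do not claim that \eqref{eq:I} converges at each individual point of $G$.

\section{Preliminaries}

\subsection{The gamma function of the complex field}
The following facts are classical (see \cite[\S1]{Ner}). The function $\gamma$ is positive on $(0,1)$. It has simple poles where $\alpha',\alpha''\in\BZ_{\leqslant0}$, simple zeros where $\alpha',\alpha''\in\BZ_{\geqslant1}$, and no others. Moreover,
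\begin{gather}
\gamma(\alpha)\gamma(1-\alpha)=[-1]^\alpha,\qquad4\pi^2\gamma(1+\alpha)=-\alpha'\alpha''\gamma(\alpha),\label{eq:gamma}\\
\gamma(\rho)\int_\BC[v]^{\alpha-1}[1-v]^{-\rho}dv=\frac{\gamma(\rho-\alpha)}{\gamma(1-\alpha)}\qquad(0<\Re\alpha<\Re\rho<1).\label{eq:beta}
\end{gather}
For a Schwartz function $\Phi$ on $\BC$ and $\widehat\Phi(\xi)=\int\Phi(v)\psi(\xi v)dv$, Tate's functional equation reads
\begin{equation}\label{eq:Tate}
\int\widehat\Phi(\xi)[\xi]^{\rho-1}d\xi=\gamma(\rho)\int\Phi(v)[v]^{-\rho}dv\qquad(0<\Re\rho<1).
\end{equation}

\subsection{Preliminaries on Bessel distributions}\label{sec:Bessel}
We identify the spaces $\pi_\mu$, for $\mu$ in one component of $\X^n$, by restriction to $\RU(n)$. The Jacquet integral
\[
W_\phi(g)=\int_N\phi(ug)\overline{\psi(u)}\,du
\]
converges for $\Re\mu_1<\dots<\Re\mu_n$. It extends to an entire family of continuous functionals \cite[\S15.4]{Wal}.

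We use the standard bound for Whittaker functions (\cite[\S15.2]{Wal}, \cite[\S3]{Jac}; see \cite[\S2.6]{BP} for uniformity in $\mu$). Let $\mu$ range over a compact set on which all $\Re\mu_i>\beta$. For each $A$ there is a continuous seminorm $q$ such that
\begin{equation}\label{eq:W}
|W_\phi(ak)|\leqslant q(\phi)\prod_{i\leqslant r}[a_i]^{\beta+\varpi_i}(1+|a_i/a_{i+1}|)^{-A}
\end{equation}
for $k\in\RU(n)$ and $a=\operatorname{diag}(a_1,\dots,a_n)$ with $a_n=1$. The same holds with $\overline\psi$ in place of $\psi$.

For $K\in\pi_\mu\widehat\otimes\pi_{\tilde\mu}$ put $W_K(g)=\iint K(ug,u'g)\psi(u^{-1}u')\,du\,du'$. Then $\CJ_\mu(f^g)=W_{K_f}(g)$.

\begin{lem}\label{lem:conv}
If $\Re\rho+\min\Re\mu_i+\min\Re\tilde\mu_j>0$, then $\int_{N_r\backslash G_r}W_K(a)[\det a]^{\rho-1}da$ converges absolutely, is continuous in $K$, and is holomorphic in $(\mu,\tilde\mu,\rho)$. In particular, $\CI^\rho_\mu$ is a holomorphic family of tempered distributions on $\CD$.
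\end{lem}

\begin{proof}
Use Iwasawa coordinates, and apply \eqref{eq:W} to both factors with exponents $\beta$ and $\tilde\beta$. Against the Haar measure of the diagonal torus, the integrand is bounded by $[\det a]^{\Re\rho+\beta+\tilde\beta}\prod(1+|a_i/a_{i+1}|)^{-2A}$. This is integrable when the first exponent is positive and $A$ is large.
\end{proof}

\begin{lem}\label{lem:Weyl}
We have $\CJ_{w\mu}=\CJ_\mu$ for all $w\in\mathfrak S_n$.
\end{lem}

\begin{proof}
By analytic continuation we may take $\mu\in\widehat T$. Then
\begin{equation}\label{eq:basis}
\CJ_\mu(f)=\sum_\phi W_{\pi_\mu(f)\phi}(1)\overline{W_\phi(1)},
\end{equation}
where $\phi$ runs over an orthonormal basis adapted to the $\RU(n)$-types. The intertwining operator $\pi_\mu\to\pi_{w\mu}$ normalized to preserve $W_\phi$ is unitary \cite[\S3.1]{Sha}, and the lemma follows.
\end{proof}

\subsection{The hypergeometric system}
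We recall some results of Heckman and Opdam \cite[Part I, Chapters 1--4]{HS}. To each symmetric polynomial $p$ in $n$ variables is attached a symmetric differential operator $D_p(k)$ on $\Treg$. It is polynomial in $k$ and has the same principal symbol as $p(\theta)$. For $k\geqslant0$ and a dominant weight $\kappa\in\BZ^n$, the Jack polynomial $P_\kappa$ satisfies
\begin{equation}\label{eq:Jack}
D_p(k)P_\kappa=p(\kappa+k\varpi)P_\kappa .
\end{equation}
Let $\CE(k,\lambda)$ be the system whose solutions are the functions $(\det z)^{(1-k)r/2}u$, where $D_p(k)u=p(\lambda)u$ for all $p$. It has the following properties.

\begin{itemize}
\item[(H1)] It is equivalent to an integrable connection of rank $n!$ on $\Treg$ whose coefficients are polynomial in $(k,\lambda)$.
\item[(H2)] For generic $\lambda$, a basis of multivalued solutions on $T^+$ is formed by $\prod_iz_i^{(w\lambda)_i+r/2-(n-i)k}H_{w\lambda}(k;z)$, $w\in\mathfrak S_n$. The series $H_\lambda$ is meromorphic in $\lambda$.
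\item[(H3)] Multiplication by $\Delta^{2k-1}$ carries solutions of $\CE(k,\lambda)$ to solutions of $\CE(1-k,\lambda)$.
\item[(H4)] (Matsuo \cite{Mat}; see also \cite[\S3]{Op}.) If $\lambda_i-\lambda_j\neq k$ for all $i\ne j$, a fixed linear form on $\BC[\mathfrak S_n]$ maps the local solutions of an integrable system
\[
dU=\Big(\sum_iA_i\,d\log z_i-k\sum_{i<j}(1-S_{ij})\,d\log(z_i-z_j)\Big)U
\]
isomorphically onto those of $\CE(k,\lambda)$. Here $S_{ij}$ is a transposition in the regular representation, and the $A_i$ are matrices depending polynomially on $(k,\lambda)$ only.
\end{itemize}

\subsection{Cyclic matrices}\label{sec:cyclic}
Let $P=\{p\in G:e_np=e_n\}$. If $\delta(g)\ne0$, the matrix with rows $e_ng^{n-1},\dots,e_n$ is the unique element of $P$ conjugating $g$ to a companion matrix. Hence $\{\delta\neq0\}\cong P\times T/\mathfrak S_n$. Also $\delta(pgp^{-1})=\delta(g)/\det p$ for $p\in P$.

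For an $r\times r$ matrix $m$, a row $\xi$ and a column $v$, let $\delta(m,\xi)$ be the determinant with rows $\xi m^{r-1},\dots,\xi$. Let $\delta^*(m,v)$ be the determinant with columns $m^{r-1}v,\dots,v$. Both are invariant under the natural action of $\mathrm{SL}_r$. For $m=\operatorname{diag}(y)$ they equal $\Delta(y)\prod\xi_j$ and $\Delta(y)\prod v_j$. For $z\in\BC^n$ and $y\in\BC^r$ put
\[
R(z,y)=\prod_{i\leqslant j}(z_i-y_j)\prod_{i>j}(y_j-z_i)=(-1)^{nr/2}\prod_{i,j}(z_i-y_j).
\]

\begin{lem}\label{lem:alg}
Let $g=\big(\begin{smallmatrix}m&b\\c&d\end{smallmatrix}\big)$, and let $z$ and $y$ be the eigenvalues of $g$ and $m$. Then
\[
\delta(g)=\delta(m,c),\qquad\delta(g)\delta^*(m,b)=R(z,y).
\]
The map sending a column $x$ to the coefficients of $\det(X-m-xc)$ is affine, with determinant $\pm\delta(g)$.
\end{lem}

\begin{proof}
The first $r$ entries of $e_ng^j$ are $cm^{j-1}$ plus a combination of the $cm^l$ with $l<j-1$. This gives the first identity. For the second we may assume that $m$ is diagonal. Then $\det(y_j-g)=-b_jc_j\prod_{l\neq j}(y_j-y_l)$, and we multiply over $j$. Finally,
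\[
\det(X-m-xc)=\det(X-m)-c\operatorname{adj}(X-m)x,
\]
and the coefficient of $X^{r-1-j}$ in $\operatorname{adj}(X-m)$ is a monic polynomial of degree $j$ in $m$.
\end{proof}

\section{More on the hypergeometric system}

A \emph{double solution} of type $(\mu,k)\in\X^{n+1}$ is a single-valued generalized function on $\Treg$ satisfying $\CE(k',\mu')$ in $z$ and $\CE(k'',\mu'')$ in $\bar z$.

\begin{lem}\label{lem:double}
A double solution $u$ is real analytic. If $\mu$ is generic, then on $T^+$
\[
u(z)=\sum_{w}c_w\,M^k_{w\mu}(z)H_{w\mu'}(k';z)H_{w\mu''}(k'';\bar z).
\]
In a holomorphic family of double solutions, the values $u(z)$ are holomorphic in the parameters, and so are the $c_w$ for generic $\mu$.
\end{lem}

\begin{proof}
The principal symbols of the $D_p$, for $p$ homogeneous of positive degree, have no common zero except $0$. So the system is elliptic and $u$ is real analytic. After complexification, $u$ is locally a linear combination of the products $u_j(z)\tilde u_l(\bar z)$ of basic solutions of the two systems. By (H1) these bases can be chosen holomorphic in the parameters. The products are linearly independent, so the coefficients are recovered by pairing with finitely many test functions and applying Cramer's rule. They are therefore holomorphic.

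For generic $\mu$ use the bases (H2). When $z_i$ turns once around $0$, the product indexed by $(w,\tilde w)$ is multiplied by $e((w\mu')_i-(\tilde w\mu')_i)$. All these factors are $1$ only if $w=\tilde w$.
\end{proof}

\begin{lem}\label{lem:growth}
In a holomorphic family of double solutions, for every $\varepsilon>0$,
\[
u(z)\ll[\Delta(z)]^{-2\max(\Re k,0)-\varepsilon},
\]
uniformly for $z$ in compact subsets of $T$ and locally uniformly in $(\mu,k)$.
\end{lem}

\begin{proof}
Choose a proper modification of $T$ on which $\Delta$ has normal crossings. Finitely many charts cover the preimage of a compact set. In one of them, $z_i-z_j$ is a unit times $\prod_at_a^{m^a_{ij}}$. The system (H4) has logarithmic poles there, with residues $-k\Omega_a$, where
\[
\Omega_a=\sum_{i<j}m_{ij}^a(1-S_{ij}).
\]
The $\Omega_a$ are Hermitian and commute by integrability. Their eigenvalues lie in $[0,2m^a]$, where $m^a$ is the order of $\Delta$ along $t_a=0$.

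Suppose that no two eigenvalues of a residue differ by a nonzero integer. Then there is a fundamental solution $Y(t)\prod t_a^{-k\Omega_a}$, with $Y$ holomorphic in $t$ and in the parameters \cite{YT}. Hence, off a locally finite union of hyperplanes in the parameter space,
\[
u=\sum_{c,\tilde c}u_{c,\tilde c}(t)\prod_at_a^{-k'c_a}\bar t_a^{-k''\tilde c_a}.
\]
Here $c$ and $\tilde c$ run over the joint eigenvalues of the $\Omega_a$. The $u_{c,\tilde c}$ are real analytic across the divisor and holomorphic in the parameters.

Each term is an eigenfunction of the local monodromy. Since $u$ is single-valued, we may keep only the terms with $k'c_a-k''\tilde c_a\in\BZ$ for all $a$. For $k'$ outside a discrete set this forces $c=\tilde c$. The remaining terms are
\[
\ll\prod_a[t_a]^{-c_a\Re k}\ll[\Delta]^{-2\max(\Re k,0)}.
\]
This proves the bound with $\varepsilon=0$ on compact sets avoiding the exceptional hyperplanes. Any parameter is the centre of an arbitrarily small circle, in a complex line, which avoids them, and nearby translates of the circle avoid them too. The maximum principle completes the proof.
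\end{proof}

Let $Z_p$ be the holomorphic bi-invariant differential operator on $G$ that acts by $p(\kappa+\varpi)$ on the matrix coefficients of the irreducible rational representation of highest weight $\kappa$. The next lemma goes back to \cite{Et,EK}. We prove it in order to fix the normalization.

\begin{lem}\label{lem:radial}
Let $\Theta=\delta(g)^{k-1}(\det g)^{(1-k)r/2}$. Locally on $G^\circ$ we have $Z_p(\Theta u)=\Theta D_p(k)u$ for functions $u$ of $z(g)$.
\end{lem}

\begin{proof}
The operator $\Theta^{-1}Z_p\Theta$ on $\{\delta\ne0\}$ is invariant under conjugation by $P$. By \S\ref{sec:cyclic} it induces a regular differential operator $R_p$ on $T/\mathfrak S_n$, polynomial in $k$. It is enough to show that $R_p$ satisfies \eqref{eq:Jack} when $k$ is an odd positive integer and $p$ is real.

Let $m_\kappa$ be the monomial symmetric function. Let $\CP_\kappa$ be the span of the $m_{\kappa'}$ with $\kappa'<\kappa$ in the dominance order. For $a\in\RU(n)$ we have
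\begin{equation}\label{eq:conj}
\delta(aza^{-1})=\Delta(z)\prod\nolimits_ia_{ni}/\det a.
\end{equation}
By Weyl's integration formula, the $L^2(\RU(n))$ product of $\Theta u_1$ and $\Theta u_2$ is a positive multiple of $\int u_1\bar u_2|\Delta|^{2k}$, taken over the compact torus. So $R_p$ is symmetric for this inner product. Recall that $P_\kappa$ is the element of $m_\kappa+\CP_\kappa$ orthogonal to $\CP_\kappa$.

Set $v_1=e_n$ and $v_{j+1}=(v_j\cdot\wedge^jg)\wedge e_n$. Then $v_n=\delta(g)$, so $\delta$ is a matrix coefficient of $\bigotimes_{j<n}\wedge^j\BC^n$. Hence $\Theta m_\kappa$ involves only highest weights $\leqslant\kappa+(k-1)\varpi$. Therefore
\[
\Theta\cdot(R_p-p(\kappa+k\varpi))m_\kappa
\]
involves only strictly smaller ones. Restrict it to a general conjugate of the torus, where $\Theta$ has top term $z^{(k-1)\varpi}$ by \eqref{eq:conj}. We obtain $(R_p-p(\kappa+k\varpi))m_\kappa\in\CP_\kappa$. Thus $R_p$ preserves $\CP_\kappa$, and $(R_p-p(\kappa+k\varpi))P_\kappa$ lies in $\CP_\kappa$. It is also orthogonal to $\CP_\kappa$, so it vanishes.
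\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{An Euler integral for $\CI^\rho_\mu$}
Write $\mu=(\mu^\flat,\mu_n)$. Define $\bfE^\rho_\mu(z)=[z]^{\mu}$ for $n=1$, and recursively
\begin{multline}\label{eq:E}
\bfE^\rho_\mu(z)=\frac{\gamma(\rho)^r}{r!}[\det z]^{\mu_n+r/2}\\
\cdot\int_{\BC^r}\bfE^\rho_{\mu^\flat}(y)[\det y]^{\rho-\mu_n-n/2}[\Delta(y)]^{2\rho}[R(z,y)]^{-\rho}dy.
\end{multline}
If $\mu$ and $\rho$ are real and $0<\rho<1$, the integrand is nonnegative. We call this the \emph{positive case}. In general the integrand is majorized, up to a constant, by that for $(\Re\mu,\Re\rho)$.

\begin{prop}\label{prop:Euler}
Let $(\mu,\rho)\in\CD$ and $\Re\rho<1$. For all $f\in\mathscr S(G)$,
\begin{equation}\label{eq:Euler}
\CI^\rho_\mu(f)=\int_Gf(g)[\delta(g)]^{\rho-1}\bfE^\rho_\mu(z(g))\,dg,
\end{equation}
and the multiple integral on the right converges absolutely.
\end{prop}

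\begin{proof}
We use induction on $n$. For $n=1$ we have $\CI^\rho_\mu=\CJ_\mu$ and $\delta=1$, and the claim is clear. Let $n\geqslant2$, and let $\|m\|$ be the largest modulus of an entry of $m$ or $m^{-1}$. A positive tempered distribution is a measure of polynomial growth. So the induction hypothesis in the positive case gives, for large $A$,
\begin{equation}\label{eq:temp}
\int_{G_r}\|m\|^{-A}\big|[\delta(m)]^{\rho-1}\bfE^\rho_{\mu^\flat}(z(m))\big|\,dm<\infty .
\end{equation}
The distributions $\CJ_{\mu^\flat}$ and $\CI^\rho_{\mu^\flat}$ are continuous for a single Schwartz seminorm. Hence the hypothesis extends to functions with sufficiently many derivatives of sufficiently fast polynomial decay.

\emph{Step 1: a deformation.} For a column $x\in\BC^r$ put $u(x)=\big(\begin{smallmatrix}1_r&x\\0&1\end{smallmatrix}\big)$ and $\eta(x)=(1+|x|^2)^{-1}$. Let $\epsilon(g)$ be the inverse square of the Euclidean length of the last column of $g^{-1}$. Then $\epsilon(bg)=[b_{nn}]\epsilon(g)$ for $b\in\overline B$, and $\epsilon=1$ on $\RU(n)$. Also $\epsilon(m\,u(x))=\eta(x)$ for $m\in G_r$. Thus
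\[
K^\tau(g,g')=\epsilon(g)^\tau\epsilon(g')^\tau K_f(g,g')
\]
lies in $\pi_{\mu+\tau e_n}\widehat\otimes\pi_{-\mu+\tau e_n}$. By Lemma \ref{lem:conv},
\[
Z(\tau)=\int_{N_r\backslash G_r}W_{K^\tau}(a)[\det a]^{\rho-1}da
\]
is holomorphic in a half-plane $\Re\tau>-\varepsilon$, and $Z(0)=\CI^\rho_\mu(f)$. In Steps 2--4 we take $\tau$ real and large.

\emph{Step 2: descent to $G_r$.} In the coordinates $g=\big(\begin{smallmatrix}m&0\\c&t\end{smallmatrix}\big)u(v)$ we have
\begin{equation}\label{eq:meas}
dg=[t]^{-n}dm\,dc\,dt\,dv,
\end{equation}
where $dm$ is the Haar measure of $G_r$. Put
\[
f_{x,x'}(m)=[\det m]^{-1/2}\iint f\big(u(-x)\big(\begin{smallmatrix}m&0\\c&t\end{smallmatrix}\big)u(x')\big)[t]^{\mu_n+r/2-n}dc\,dt .
\]
This is a Schwartz function on $G_r$. Each of its seminorms, and each seminorm of its derivatives in $(x,x')$, grows polynomially in $(x,x')$. From the definition of $K_f$,
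\[
K_f(m_1u(x),m_2u(x'))=[\det m_1m_2]^{-1/2}K_{f_{x,x'}}(m_1,m_2),
\]
where the kernel on the right is formed with $\mu^\flat$.

Write $N=N_r\,u(\BC^r)$ and use $u(x)a=a\,u(a^{-1}x)$. For $\phi\in\pi_\mu$ and $a\in G_r$ we get
\[
W_{\epsilon^\tau\phi}(a)=[\det a]^{1/2}\int\eta(x)^\tau W_{\phi_x}(a)\overline{\psi(e_rax)}\,dx,
\]
where $\phi_x(m)=[\det m]^{1/2}\phi(m\,u(x))$ lies in $\pi_{\mu^\flat}$. This is Fubini's theorem when the Jacquet integral converges. It extends to the given $\mu^\flat$ by analytic continuation, since $\tau$ is large and the seminorms of $\phi_x$ grow polynomially in $x$. Applying it in both variables gives
\[
W_{K^\tau}(a)=[\det a]\,\CJ_{\mu^\flat}\big(\Psi(\cdot,e_ra)^a\big),
\]
where
\[
\Phi(m,v)=\int\eta(x)^\tau\eta(x+v)^\tau f_{x,x+v}(m)\,dx,\quad\Psi(m,\xi)=\int\Phi(m,v)\psi(\xi v)\,dv .
\]
For $\tau$ large enough, $\Phi$ and $\Psi$ have any prescribed finite order of smoothness and decay.

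\emph{Step 3: the induction hypothesis.} For each row $\xi\neq0$ choose $a_\xi\in G_r$ with last row $\xi$. Write $a=a'a_\xi$ with $a'\in N_{r-1}\backslash G_{r-1}$. Then $da=[\det a]^{-1}da'd\xi$, and so
\[
Z(\tau)=\int[\det a_\xi]^{\rho-1}\CI^\rho_{\mu^\flat}\big(\Psi(\cdot,\xi)^{a_\xi}\big)d\xi .
\]
We have $\delta(a_\xi ma_\xi^{-1})=\delta(m,\xi)/\det a_\xi$. With $y=z(m)$, the induction hypothesis yields
\[
Z(\tau)=\iint\Psi(m,\xi)[\delta(m,\xi)]^{\rho-1}\bfE^\rho_{\mu^\flat}(y)\,dm\,d\xi .
\]
This double integral converges absolutely. Indeed, if $a_\xi$ is $|\xi|$ times a unitary matrix, \eqref{eq:temp} bounds the integral over $m$ by $|\xi|^{2r(\Re\rho-1)}(1+|\xi|)^{-A}$, and $\Re\rho>0$.

Integrate over $\xi$ first. For almost every $m$ we can diagonalize $m$ by an element of $\mathrm{SL}_r$ and apply \eqref{eq:Tate} in each coordinate. By \S\ref{sec:cyclic},
\begin{equation}\label{eq:Z1}
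Z(\tau)=\gamma(\rho)^r\int\bfE^\rho_{\mu^\flat}(y)[\Delta(y)]^{2\rho-1}\int\Phi(m,v)[\delta^*(m,v)]^{-\rho}dv\,dm .
\end{equation}

\emph{Step 4: change of variables.} Insert the definition of $\Phi$. In the positive case with $f\geqslant0$, Tonelli's theorem shows that the resulting multiple integral converges absolutely. The general case follows by majorization, since $|f|$ is bounded by a nonnegative Schwartz function. Put
\[
g=u(-x)\big(\begin{smallmatrix}m&0\\c&t\end{smallmatrix}\big)u(v)u(x),\qquad z=z(g).
\]
Then $t=\det z/\det y$. Lemma \ref{lem:alg}, applied to $u(x)gu(-x)$ with $b=mv$, gives
\[
\delta^*(m,v)=R(z,y)/(\delta(g)\det y).
\]
By \eqref{eq:meas}, formula \eqref{eq:Z1} becomes
\begin{multline}\label{eq:Z2}
Z(\tau)=\gamma(\rho)^r\int_Gf(g)[\delta(g)]^\rho[\det z]^{\mu_n+r/2}\int_{\BC^r}\big(\eta(x)\eta(x+v)\big)^\tau\\
\cdot\bfE^\rho_{\mu^\flat}(y)[\det y]^{\rho-\mu_n-n/2}[\Delta(y)]^{2\rho-1}[R(z,y)]^{-\rho}dx\,dg .
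\end{multline}
Here $y$ and $v$ are regarded as functions of $(g,x)$.

\emph{Step 5: return to $\tau=0$.} In the positive case with $f\geqslant0$, the right side of \eqref{eq:Z2} is the Laplace transform of a positive measure on $[0,\infty)$. By Landau's theorem such a transform is singular at its abscissa of convergence. But $Z$ is holomorphic for $\Re\tau>-\varepsilon$, so the integral converges in that half-plane. By majorization it converges absolutely near $\tau=0$ in the general case as well, and \eqref{eq:Z2} holds at $\tau=0$ by analytic continuation.

Finally fix $g$ with $\delta(g)\ne0$. By the last part of Lemma \ref{lem:alg}, the vector $x$ is an affine coordinate for the characteristic polynomial of $m$. The map from roots to coefficients has degree $r!$ and Jacobian $\pm\Delta(y)$. So $dx$ may be replaced by $[\delta(g)]^{-1}[\Delta(y)]\,dy/r!$, which gives \eqref{eq:Euler}.
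\end{proof}

\subsection{Asymptotic of $\bfE^\rho_\mu$}

\begin{lem}\label{lem:asym}
Suppose that $\Re\mu_1>\dots>\Re\mu_n$ and $\Re(\mu_1-\mu_n)<\Re\rho<1/n$. Then $\bfE^\rho_\mu/M^\rho_\mu$ is bounded on $T^+$, and it tends to $C^\rho_\mu$ as all the ratios $z_{i+1}/z_i$ tend to $0$.
\end{lem}

\begin{proof}
We use induction on $n$. In \eqref{eq:E} restrict to $|y_1|>\dots>|y_r|$, which removes the factor $1/r!$, and put $y_j=z_jv_j$. Then
\begin{multline*}
\frac{\bfE^\rho_\mu(z)}{M^\rho_\mu(z)}=\gamma(\rho)^r\int\frac{\bfE^\rho_{\mu^\flat}(y)}{M^\rho_{\mu^\flat}(y)}\prod_{i<j}[1-y_j/y_i]^{2\rho}\\
\cdot\prod_{j\leqslant r}Q_j(v_j)\,[v_j]^{\mu_j-\mu_n-1}[1-v_j]^{-\rho}dv_j,
\end{multline*}
where
\[
Q_j(v)=\prod_{i<j}[1-vz_j/z_i]^{-\rho}\prod_{i>j}[1-z_i/(z_jv)]^{-\rho}.
\]
The factors on the first line of the integral are bounded. For fixed $v$, the condition on $y$ eventually holds, their product tends to $C^\rho_{\mu^\flat}$, and $Q_j\to1$.

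Let $\sigma=\Re\rho$ and $\alpha=\Re(\mu_j-\mu_n)\in(0,\sigma)$. The measure $d\mathfrak m=[v]^{\alpha-1}[1-v]^{-\sigma}dv$ is finite. Choose $p>r$ with $(p+1)\sigma<1$. We claim that $\int[1-\zeta v]^{-p\sigma}d\mathfrak m$ is bounded for $0<|\zeta|\leqslant1$. The part with $|1-\zeta v|\geqslant\frac12$ is clearly bounded. The rest equals
\[
[\zeta]^{\sigma-\alpha}\int_{|1-u|<1/2}[u]^{\alpha-1}[\zeta-u]^{-\sigma}[1-u]^{-p\sigma}du,
\]
which is bounded by H\"older's inequality. The substitution $v\mapsto1/v$, which replaces $\alpha$ by $\sigma-\alpha$, gives the same bound for $[1-\zeta/v]^{-p\sigma}$.

So $Q_j$, a product of $r$ such factors, is bounded in $L^{p/r}(\mathfrak m)$, with $p/r>1$. This proves the boundedness. It also makes the integrands uniformly integrable, so we may pass to the limit. By \eqref{eq:beta} the limit is
\[
C^\rho_{\mu^\flat}\prod_{j\leqslant r}\frac{\gamma(\rho+\mu_n-\mu_j)}{\gamma(1+\mu_n-\mu_j)}=C^\rho_\mu.\qedhere
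\]
\end{proof}

\subsection{Differential equations for $\CI^\rho_\mu$}
Let $(\mu,\rho)\in\CD$ be arbitrary. Since $\CJ_\mu$ is invariant under conjugation by $N$, we have
\[
\CI^\rho_\mu(f^p)=[\det p]^{1-\rho}\CI^\rho_\mu(f)\qquad(p\in P).
\]
By \S\ref{sec:cyclic}, the restriction of $\CI^\rho_\mu$ to $G^\circ$ is therefore $[\delta(g)]^{\rho-1}\bfF^\rho_\mu(z(g))$ for a unique symmetric generalized function $\bfF^\rho_\mu$ on $\Treg$. This is our definition of $\bfF^\rho_\mu$.

The generalized function $\CJ_\mu$ is a generalized matrix coefficient of $\pi_\mu$. So $Z_p$ acts on it by $p(\mu')$, and the antiholomorphic counterpart of $Z_p$ acts by $p(\mu'')$. These operators commute with conjugation, and hence act on $\CI^\rho_\mu$ by the same scalars. By Lemmas \ref{lem:radial} and \ref{lem:conv}, $\bfF^\rho_\mu$ is a holomorphic family of double solutions of type $(\mu,\rho)$.

\subsection{Conclusion}
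\subsubsection*{Proof of {\rm(1)}}
Lemma \ref{lem:double} gives the analyticity of $\bfF^\rho_\mu$. It also gives an expansion of the shape \eqref{eq:F}, with coefficients $c_w(\mu,\rho)$ holomorphic for generic $\mu$. By Lemma \ref{lem:Weyl}, $c_w(\mu,\rho)=c_1(w\mu,\rho)$.

Under the hypotheses of Lemma \ref{lem:asym}, Proposition \ref{prop:Euler} shows that $\bfF^\rho_\mu=\bfE^\rho_\mu$ almost everywhere. Moreover $M^\rho_{w\mu}/M^\rho_\mu\to0$ for $w\neq1$ as the ratios $z_{i+1}/z_i$ tend to $0$. Hence $c_1(\mu,\rho)=C^\rho_\mu$ there. These hypotheses hold on a nonempty open subset of every component of $\CD$. Each component is convex, so its generic part is connected. Thus $c_1=C^\rho_\mu$ throughout.

\subsubsection*{Proof of {\rm(2)}}
For $\Re\rho<1$ this is Proposition \ref{prop:Euler}. In general, (H3) shows that $[\Delta]^{2\rho-1}\bfF^\rho_\mu$ is a double solution of type $(\mu,1-\rho)$. By Lemma \ref{lem:growth},
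\[
\bfF^\rho_\mu(z)\ll[\Delta(z)]^{1-2\max(\Re\rho,1)-\varepsilon}.
\]
In the Schur decomposition $g=aba^{-1}$, with $a$ unitary and $b$ triangular, the Jacobian is a constant times $[\Delta(z(g))]$. Also $[\Delta]^{-s}$ is locally integrable on $\BC^n$ for $s<2/n$, since a cluster of $l$ coordinates imposes the condition $s\binom l2<l-1$. So $[\Delta(z(g))]^{-s}$ is locally integrable on $G$ for $s<1+2/n$.

It follows that $\bfF^\rho_\mu(z(g))\in L^p_{\mathrm{loc}}(G)$ for some $p>1$, locally uniformly for $\Re\rho<1+1/n$. When $\Re\rho\leqslant1$ one may take a fixed $p$. The factor $[\delta]^{\rho-1}$ is locally bounded if $\Re\rho\geqslant1$. It lies in $L^{p/(p-1)}_{\mathrm{loc}}$ if $1-\varepsilon_0<\Re\rho\leqslant1$ with $\varepsilon_0$ small.

Hence, for $f\in C_c^\infty(G)$, the right side of \eqref{eq:main} converges and is holomorphic on the part of $\CD$ where $1-\varepsilon_0<\Re\rho<1+1/n$. Each component of this set is convex and meets $\{\Re\rho<1\}$. So \eqref{eq:main} holds on all of it.

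\subsubsection*{Proof of {\rm(3)}}
Take $\rho=1+s$ and $\mu=-s\varpi$ with $0<s\leqslant1/n$. Then $(\mu,\rho)\in\CD$ and $\mu$ is generic. If $w\neq1$, the numerator of $C^\rho_{w\mu}$ contains the factor $\gamma(1)=0$. No factor of the numerator has a pole and no factor of the denominator vanishes. So only $w=1$ contributes to \eqref{eq:F}.

The constant function is a joint eigenfunction of the $D_p(k)$ with parameter $k\varpi$, so $H_\mu(-s;z)=1$. By (H3), $H_\mu(\rho;z)=\prod_{i<j}(1-z_j/z_i)^{-1-2s}$. Therefore
\[
\bfF^\rho_\mu(z)=C(s)\frac{[\det z]^{(1+s)r/2}}{[\Delta(z)]^{1+2s}},\qquad C(s)=\prod_{l=2}^n\frac{\gamma(1+ls)}{\gamma(1+s)} .
\]
The constant $C(s)$ has a simple zero at $s=1/n$, so $\bfF^\rho_\mu=0$ there.

Let $f\in C_c^\infty(G)$ be nonnegative, and positive at the companion matrix of $(X-1)^n$. For $s<1/n$, part (2) and \S\ref{sec:cyclic} give, with a small fixed $c>0$,
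\[
|\CI^\rho_\mu(f)|\gg|C(s)|\int_{\max|z_i-1|<c}[\Delta(z)]^{-2s}dz\gg\frac{|C(s)|}{1-ns}.
\]
The last step uses polar coordinates transverse to the diagonal. Letting $s\to1/n$, we get $\CI^\rho_\mu(f)\neq0$ at $s=1/n$. \qed

\section{Proof of Theorem \ref{thm:special}}

On $T^+$, formula \eqref{eq:F} gives the meromorphic continuation. Apart from the poles listed in the theorem, it can have poles only along hyperplanes $\mu_i'-\mu_j'=l$ with $l\in\BZ$. Each of these meets $\CD$, because it imposes no condition on $\rho$. Since $\bfF^\rho_\mu$ is holomorphic on $\CD$, none of them is polar. By (H1), continuation along paths carries the statement from $T^+$ to $\Treg$.

At $\rho=0$ we have $H_\lambda(0;z)=1$ and $M^0_\mu(z)=[\det z]^{r/2}[z]^\mu$. By \eqref{eq:gamma}, $C^0_{w\mu}=\Pl(\mu)^{-1}$ for every $w$. This proves \eqref{eq:special} on $T^+$, and hence on $\Treg$ by real analyticity. \qed

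\section{Proof of Theorem \ref{thm:Ven}}

We first justify interchanging the integrals. Fix $0<\rho<1$, let $\mu\in\widehat T$ and let $f\in C_c^\infty(G)$. By the Dixmier--Malliavin theorem, $f$ is a finite sum of convolutions $f_1*f_2^*$ of test functions. By \eqref{eq:basis}, the Hermitian form $\CJ_\mu((f_1*f_2^*)^a)$ in $(f_1,f_2)$ is positive semidefinite. The Cauchy--Schwarz inequality gives
\[
\int\big|\CJ_\mu((f_1*f_2^*)^a)\big|[\det a]^{\rho-1}da\leqslant\CI^\rho_\mu(f_1*f_1^*)^{1/2}\,\CI^\rho_\mu(f_2*f_2^*)^{1/2}.
\]
The right side is bounded uniformly in $\mu$, by Proposition \ref{prop:Euler} and the inequality $|\bfE^\rho_\mu|\leqslant\bfE^\rho_0$. The derivatives of $a\mapsto\CJ_\mu(f^a)$ are functions of the same form, so Sobolev's inequality shows that $\CJ_\mu(f)$ is also bounded in $\mu$. Thus $\varphi$ is well defined, and
\begin{equation}\label{eq:Fubini}
\int\varphi(f^a)[\det a]^{\rho-1}da=\int_{\widehat T}h(\mu)\Pl(\mu)\CI^\rho_\mu(f)\,d\mu .
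\end{equation}

Now let $f\in C_c^\infty(G^\circ)$. For generic $\mu$, Theorem \ref{thm:special} gives the limit of $\Pl(\mu)\CI^\rho_\mu(f)$ as $\rho\to0^+$. Since $h$ is symmetric, the theorem follows from \eqref{eq:Fubini} by dominated convergence, once we have the next lemma.

\begin{lem}
For $f\in C_c^\infty(G^\circ)$ there is $B$ such that $\Pl(\mu)\CI^\rho_\mu(f)\ll(1+|\mu'|)^B$ for all $\mu\in\widehat T$ and $0<\rho\leqslant\frac18$.
\end{lem}

\begin{proof}
Consider the meromorphic continuation of $\CI^\rho_\mu(f)$ to the region $\mathcal R$ defined by $|\Re\mu_i|<\frac18$, $\rho\in\BC$ and $|\rho|<\frac14$. By Theorem \ref{thm:special}, $q\,\CI^\rho_\mu(f)$ is holomorphic on $\mathcal R$, where
\[
q=\prod_{i\ne j}(\rho+\mu_i'-\mu_j').
\]

We estimate it by the method of \cite{At}. Unfold \eqref{eq:E}. Then $\gamma(\rho)^{-nr/2}\CI^\rho_\mu(f)$ is an integral over $\Treg\times(\mathbb P^1)^{nr/2}$. The integrand is a test function in $z$, entire in $\rho$, times a product $\prod[Q_a]^{\ell_a}$. The $Q_a$ are rational functions and the $\ell_a$ are affine forms in $(\mu,\rho)$. After resolution of singularities and a partition of unity, the integral is a finite sum of integrals
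\[
\int\prod_l[t_l]^{L_l}\prod_a[U_a(t)]^{\ell_a}\phi_\rho(t)\,dt .
\]
Here the $U_a$ are holomorphic units, the $L_l$ are affine forms, and $\phi_\rho$ is a test function. A constant $L_l$ exceeds $-1$, by absolute convergence.

For each nonconstant $L_l$, integrate by parts a fixed number of times with $\partial/\partial t_l$. Each step raises $\Re L_l$ by $\frac12$, divides by a form $L_l'+j$, and costs a factor $O(1+|\mu'|)$. We obtain a nonzero polynomial $b(\mu',\rho)$, the same on every component, such that $b\,\CI^\rho_\mu(f)$ is holomorphic and polynomially bounded in $\mu'$ on $\mathcal R$.

If $u$ is holomorphic on a ball of fixed radius, its value at the centre is $O(\sup|bu|)$, uniformly in the position of the ball. To see this, restrict to a line on which $b$ has full degree, and apply the maximum principle on a circle that keeps a fixed distance from the roots of $b$. Taking $u=q\,\CI^\rho_\mu(f)$, we find that $u$ is polynomially bounded for $\mu\in\widehat T$ and $0<\rho\leqslant\frac18$.

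It remains to bound $\Pl(\mu)/q$ there. With $\lambda=\mu_i'-\mu_j'$, it is a product of factors of modulus $|\lambda|^2/(4\pi^2|\rho^2-\lambda^2|)$. These are bounded, because either $\lambda$ is purely imaginary or $|\lambda|\geqslant\frac12$.
\end{proof}

\end{document}
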